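\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\proof{\medskip\noindent{\bf Proof. }}
\def\qed{{\hfill $\square$ \bigskip}}
\def\step#1{\medskip\noindent{\sl Step #1:}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}\,}
\def\P{{\mathbb P}}
\def\sL{{\cal L}}
\def\sN{{\cal N}}
\def\al{\alpha}
\def\lam{\lambda}
\def\eps{\varepsilon}
\def\ol{\overline}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\norm#1{\Vert #1\Vert}

\begin{document}

\title{The martingale problem for stable-like processes of discontinuous order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
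\noindent We prove that the martingale problem for
$$\sL f(x)=\int [f(x+h)-f(x)-1_{(|h|\leq 1)}\nabla f(x)\cdot h]
\frac{A(x,h)}{|h|^{d+\al(x)}}\,dh$$
has a unique solution under conditions that allow both $\al$ and $A$ to be
discontinuous in $x$. When $A$ does not depend on $h$, it suffices that
$\al\in W^{1,2}_{loc}$, or that $\al$ be piecewise H\"older continuous on a
Lipschitz partition, or that $d=1$ and $\al$ have bounded variation. The exponent
2 is sharp: if $d\geq2$ and $p<2$, there is $\al\in W^{1,p}_{loc}$ for which there
is no solution from any starting point.
\end{abstract}

\section{Introduction}

Two kinds of pure jump Markov processes are called stable-like. In the first, due
to Bass \cite{B}, the process behaves near a point $x$ like a symmetric stable
process whose index $\al(x)$ depends on $x$. In the second the index is fixed and
the stable jump kernel is multiplied by a bounded function $A(x,h)$; see
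\cite{BL,BT}. Both are covered by the operator
\begin{equation}\label{Op}
\sL f(x)=\int [f(x+h)-f(x)-1_{(|h|\leq 1)}\nabla f(x)\cdot h]
\frac{A(x,h)}{|h|^{d+\al(x)}}\,dh .
\end{equation}
We call the function $\al$ the order of $\sL$.

Let $X$ be the coordinate process on the Skorokhod space $D([0,\infty),\R^d)$. A
probability $\P$ solves the martingale problem for $\sL$ with initial law $\nu$ if
$X_0$ has law $\nu$ and $f(X_t)-\int_0^t\sL f(X_s)\,ds$ is a martingale for every
bounded $f$ with two bounded continuous derivatives. The problem is well posed if
there is exactly one solution for every $\nu$.

Well-posedness is known when the coefficients are continuous in $x$ with a good
enough modulus. For $d=1$ and variable order, Bass \cite{B} required $\al$ to be
Dini continuous. For fixed order, Bass and Tang \cite{BT} required $A$ to be
continuous in $x$ with a logarithmic gain for small $h$. Jin \cite{J} treated
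\eqref{Op} in all dimensions with $\al$ and $A$ Dini continuous. See also
\cite{AK,CZ,Hoh,Kol}, and \cite{DJK} for recent $L^p$ estimates under a
square-Dini condition.

Much less is known about discontinuous coefficients. When the order is fixed one
can add a measurable perturbation of lower order \cite{Kom}, or multiply by a
measurable function of $x$. When the order is discontinuous, K\"uhn \cite{Ku} has
proved existence under additional hypotheses, but we know of no uniqueness theorem,
even for a step function. By comparison, a uniformly elliptic diffusion with
measurable coefficients always exists \cite{Kr}. It is unique if the coefficients
are piecewise constant on polyhedra \cite{BP}, though not in general \cite{N}.

In this paper we prove existence and uniqueness without continuity in $x$, and we
show that existence can fail. Our standing hypothesis is

\begin{assumption}\label{A0}
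(a) $\al$ is Borel and takes its values in a compact subinterval of $(0,2)$.

(b) $A$ is Borel, even in $h$, and lies between two positive constants.

(c) $A(x,h)\to A(x,0)$ as $h\to0$, uniformly for $x$ in bounded sets.
\end{assumption}

Set $\ol A(x,h)=A(x,h)/A(x,0)$ and
$$\omega(x,y)=|\al(x)-\al(y)|+\sup_h|\ol A(x,h)-\ol A(y,h)|.$$
This function is universally measurable. In place of a modulus of continuity we use
the following condition at a point $z$.

\begin{assumption}\label{A1}
There are a ball $B$ centered at $z$ and numbers $p\geq1$, $0<\theta\leq p\land d$
and $c_1$ such that

(a) for all $r>0$,
$$\int_B\int_B 1_{(|x-y|<r)}\,\omega(x,y)^p\,dx\,dy\leq c_1r^{d+\theta};$$

(b) $r^{-d}\int_{|y-x|<r}\omega(x,y)\,dy\to0$ as $r\to0$, for every $x\in B$
outside a set of Hausdorff dimension at most $d-\theta$;

(c) $\sup_B\al-\inf_B\al<\theta$.
\end{assumption}

Part (a) is Sobolev regularity; it holds for $W^{s,p}$ with $\theta=sp\land d$.
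Part (b) says that the coefficients have been defined sensibly on null sets, which
matters here (Remark \ref{Rnull}). Part (c) limits the size of the jumps of $\al$.
If $\al$ is continuous, and in particular for the fixed order operators of
\cite{BT}, then (c) holds on small balls and any $\theta>0$ will do.

\begin{theorem}\label{T1}
Suppose Assumption \ref{A0} holds, and Assumption \ref{A1} holds at every point.
Then the martingale problem for $\sL$ is well posed.
\end{theorem}

Call $\al$ precise if it equals the limit of its averages over small balls wherever
that limit exists.

\begin{corollary}\label{C1}
Suppose Assumption \ref{A0} holds and $\ol A$ is locally H\"older continuous in
$x$, uniformly in $h$. The martingale problem is well posed in each of the
following cases.

(a) $\al$ is precise and belongs to $W^{1,2}_{loc}$.

(b) $\al$ is precise and has bounded variation locally, and every point has a
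neighborhood in which the oscillation of $\al$ is less than 1.

(c) $\al$ is continuous and belongs to $W^{s,1}_{loc}$ for some $s>0$.
\end{corollary}

Across a reasonable interface the order may jump by any amount. An open set $D$ has
the corkscrew property if there is $\zeta>0$ such that, for all $y\in\partial D$
and $r\leq1$, the points of $D$ within distance $r$ of $y$ include a ball of radius
$\zeta r$. Bounded Lipschitz domains, their exteriors, and convex polyhedra have
this property.

\begin{theorem}\label{T2}
Suppose Assumption \ref{A0} holds and $A$ does not depend on $h$. Let $\{D_i\}$ be
a locally finite family of disjoint open sets with the corkscrew property, whose
closures cover $\R^d$. Suppose that

(a) Assumption \ref{A1} holds at every point of every $D_i$;

(b) the restriction of $\al$ to $D_i$ has a limit at each point of $\partial D_i$;

(c) at a point in none of the $D_i$, $\al$ is at least the smallest of these limits.

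\noindent Then the martingale problem for $\sL$ is well posed.
\end{theorem}

\begin{corollary}\label{C2}
Suppose $d=1$, Assumption \ref{A0} holds, and $A$ does not depend on $h$. If $\al$
has bounded variation locally and $\al(x)\geq\al(x-)\land\al(x+)$ for all $x$, then
the martingale problem is well posed.
\end{corollary}

The bound in Assumption \ref{A1}(c) cannot be replaced by any larger one when
$\theta<d\land2$.

\begin{theorem}\label{T3}
Let $A\equiv1$, $0<\al_0<\al_1<2$, and $0<\theta<(\al_1-\al_0)\land d$. There is a
function $\al:\R^d\to[\al_0,\al_1]$ that satisfies (a) and (b) of Assumption
\ref{A1} on every ball, and is in $W^{1,\theta}_{loc}$ if $\theta\geq1$, such that
the martingale problem for $\sL$ has no solution for any initial law.
\end{theorem}

So for $d\geq2$ the exponent 2 in Corollary \ref{C1}(a) is sharp, and Krylov's
existence theorem has no analogue for processes of variable order. We point out
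that Theorem \ref{T1} does not contain the theorem of \cite{BT}, where $A$ need not
be even or have a limit at $h=0$. Nor does it apply to coefficients that are
continuous and nothing more.

All three theorems come from one observation: a constant can be subtracted from the
order. If $G_\sigma$ is the Bessel kernel, then
$$(1-\Delta)^{\al(x)/2}(G_\sigma*f)(x)=(1-\Delta)^{(\al(x)-\sigma)/2}f(x),$$
however irregular $\al$ may be. Hence the occupation measure of a process of order
$\al$ is also that of a process of order $\al-\sigma$ with a smoother initial law.
The original process may well hit the set where the coefficients are singular. The
process of lower order does not, and is therefore unique. Brezis and Evans
\cite{BE} factored one operator through another in a similar way for the Bellman
equation with two elliptic operators.

Section \ref{S2} contains the estimates and Section \ref{S3} the approximation
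results. The order is lowered in Section \ref{S4}. Theorems \ref{T1} and \ref{T2}
are proved in Section \ref{S5}, and Theorem \ref{T3} in Section \ref{S6}.

\section{Estimates}\label{S2}

We write $B(x,r)$ for an open ball and $C^n_b$ for the bounded functions with $n$
bounded continuous derivatives. Positive constants $c$ may differ from one
occurrence to the next. For an open set $U$ put $T_U=\inf\{t\geq0:X_t\in U\}$. Set
$$\delta_hf(x)=\tfrac12[f(x+h)+f(x-h)]-f(x),\qquad
\sL_kf(x)=\int\delta_hf(x)\,k(x,h)\,dh.$$

\begin{definition}
{\rm A kernel is a Borel function $k(x,h)\geq0$, even in $h$, such that
$k(x,h)\leq k^*(h)$ for some $k^*$ with $\int(1\land|h|^2)k^*(h)\,dh<\infty$. A
solution for $k$ is a solution to the martingale problem for $\sL_k$, and $k$ is
well posed if that problem is.}
\end{definition}

Since $A$ is even, \eqref{Op} is $\sL_k$ with $k=A(x,h)|h|^{-d-\al(x)}$.

Let $p_t(z)=(4\pi t)^{-d/2}e^{-|z|^2/4t}$. For $\sigma,\beta\in(0,2)$ define
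\begin{align*}
G_\sigma(z)&=\frac1{\Gamma(\sigma/2)}\int_0^\infty t^{\sigma/2-1}e^{-t}p_t(z)\,dt,\\
j_\beta(z)&=\frac{\beta/2}{\Gamma(1-\beta/2)}\int_0^\infty t^{-1-\beta/2}p_t(z)\,dt
=\kappa_\beta|z|^{-d-\beta},\\
m_\beta(z)&=\frac{\beta/2}{\Gamma(1-\beta/2)}\int_0^\infty t^{-1-\beta/2}e^{-t}p_t(z)\,dt.
\end{align*}
Put $m_0=0$ and $\pi_\beta=j_\beta-m_\beta$. The constant $\kappa_\beta$ is a
smooth positive function of $\beta$. Both $G_\sigma$ and $\pi_\beta$ are
probability densities (see \cite{R} for the latter). On $C^\infty_b$,
\begin{equation}\label{Eops}
G_\sigma*=(1-\Delta)^{-\sigma/2},\quad \sL_{m_\beta}=1-(1-\Delta)^{\beta/2},\quad
\sL_{j_\beta}=-(-\Delta)^{\beta/2}.
\end{equation}
In particular, convolution with $G_\sigma$ maps $C_b^\infty$ onto itself. The
formulas give
\begin{equation}\label{Em}
m_\beta(z)\geq c\beta|z|^{-d-\beta}\ \ (|z|\leq2),\qquad
\int|z|^2m_\beta(z)\,dz=d\beta,
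\end{equation}
with $c$ uniform for $\beta$ bounded away from 2. They also give
$G_\sigma(z)\leq c|z|^{-d}$ and
\begin{equation}\label{EG}
|\nabla^iG_\sigma(z)|\leq c|z|^{\sigma-d-i}\ \ (i=1,2),\qquad
G_\sigma(z)+|\nabla^2G_\sigma(z)|\leq ce^{-|z|/3}\ \ (|z|\geq1).
\end{equation}

\begin{proposition}\label{Pq}
Let $0<\sigma<\al_0\leq\al_1<2$. For a number $\al\in[\al_0,\al_1]$ and a bounded
function $a(h)$ that vanishes for $|h|>1$, set
$$q_{\al,a}(z)=|z|^{d+\al-\sigma}\int\delta_hG_\sigma(z)\frac{a(h)}{|h|^{d+\al}}\,dh.$$
There is a constant $c$, depending only on $d,\sigma,\al_0,\al_1$, such that

(a) $|q_{\al,a}(z)|\leq c\norm a_\infty(1+|z|)^{-2}$;

(b) $\norm{q_{\al,a}-q_{\al',a'}}_\infty\leq
c\norm{a-a'}_\infty+c\norm a_\infty|\al-\al'|$.

\noindent Moreover, for $f\in C_b^\infty$,
\begin{equation}\label{Eq}
\int\delta_h(G_\sigma*f)(x)\frac{a(h)}{|h|^{d+\al}}\,dh
=\int\delta_zf(x)\frac{q_{\al,a}(z)}{|z|^{d+\al-\sigma}}\,dz.
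\end{equation}
\end{proposition}

\proof Let $H_z(u)=|z|^{d-\sigma}\delta_{|z|u}G_\sigma(z)$. The substitution
$h=|z|u$ gives
$$q_{\al,a}(z)=\int H_z(u)\,a(|z|u)\,|u|^{-d-\al}\,du.$$
By \eqref{EG}, $|H_z(u)|\leq c|u|^2$ if $|u|\leq1/2$. Since $G_\sigma$ is radial,
\eqref{EG} also gives, for all $u$,
$$|H_z(u)|\leq c\sum_\pm\Big|\int_1^{|e\pm u|}s^{\sigma-d-1}\,ds\Big|,\qquad e=z/|z|.$$
The right side is locally integrable in $u$ and is $O(|u|^\sigma)$ at infinity. As
$\sigma<\al_0$,
\begin{equation}\label{EH}
\sup_z\int|H_z(u)|\,(1+|\log|u||)\,(|u|^{-\al_0}+|u|^{-\al_1})\,\frac{du}{|u|^d}<\infty.
\end{equation}
This proves (b), and (a) for $|z|\leq2$. For $|z|>2$, (a) follows from the second
bound in \eqref{EG}, because only $|h|\leq1$ contributes.

The function $\delta_hG_\sigma$ is even and has integral 0, so
$\delta_h(G_\sigma*f)(x)=\int\delta_zf(x)\,\delta_hG_\sigma(z)\,dz$. Now
\eqref{Eq} follows from Fubini's theorem, which applies by \eqref{EH}.
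\qed

The next two propositions show that a process of low order avoids certain sets.

\begin{proposition}\label{Pcap}
Let $0<\beta_0\leq\beta_1<\theta<d$, with $\beta_1<2$. There is $\eta_1>0$ with the
following property. Let $\nu$ be an absolutely continuous probability and let
$U=\bigcup_iB(x_i,r_i)$. Then $\P(T_U<\infty)\to0$ as $\sum_ir_i^{d-\theta}\to0$,
uniformly over all solutions $\P$ with initial law $\nu$ for all kernels
$$k(x,h)=\frac{\kappa_{\beta(x)}+a(x,h)}{|h|^{d+\beta(x)}},\qquad
\beta_0\leq\beta(x)\leq\beta_1,\quad|a(x,h)|\leq\eta_1.$$
\end{proposition}

\proof Let $I_s(z)=c_{d,s}|z|^{s-d}$ be the Riesz kernel. By homogeneity,
$$\int|\delta_hI_\theta(z)|\,|h|^{-d-\beta}\,dh\leq cI_{\theta-\beta}(z),\qquad
\beta_0\leq\beta\leq\beta_1.$$
If $\psi\geq0$ is smooth with compact support, then
$(-\Delta)^{\beta/2}(I_\theta*\psi)=I_{\theta-\beta}*\psi$. Therefore
$$\sL_k(I_\theta*\psi)(x)\leq-(1-c\eta_1)\,I_{\theta-\beta(x)}*\psi(x)\leq0$$
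if $\eta_1$ is small, and $I_\theta*\psi(X_t)$ is a supermartingale.

Fix such a $\psi$ with $I_\theta*\psi\geq1$ on the closed unit ball. Let
$\Phi=\sum_iI_\theta*\psi_i$, where $\psi_i(x)=r_i^{-\theta}\psi((x-x_i)/r_i)$. The
$i$th term is at least 1 on the closure of $B(x_i,r_i)$. Apply optional stopping to
the partial sums and pass to the limit. This gives
$\P(T_U<\infty)\leq\int(1\land\Phi)\,d\nu$. Finally, the integral of $\Phi$ over
$B(0,R)$ is at most $c(R)\sum_ir_i^{d-\theta}$, and $\nu$ has a density.
\qed

\begin{proposition}\label{Pint}
Let $D$ have the corkscrew property with constant $\zeta$, and let $\beta_1<2$.
There is $\eps_0=\eps_0(d,\zeta,\beta_1)>0$ with the following property. Suppose
$\eps\leq\eps_0$ and $\beta$ is a Borel function with
$$0<\eps\leq\beta\leq\beta_1\mbox{ on }\R^d,\qquad\beta\leq3\eps\mbox{ on }D.$$
Let $s(x)={\rm dist}\,(x,\partial D)$ and $U_n=\{s<1/n\}$. If $\nu$ is absolutely
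continuous and $t>0$, then $\P(T_{U_n}\leq t)\to0$ as $n\to\infty$, uniformly over
all solutions $\P$ with initial law $\nu$ for kernels that equal $j_{\beta(x)}$
when $x\notin U_n$.
\end{proposition}

\proof By the corkscrew property there is an integer $M$ such that, when a cube of
side at most 1 is cut into $M^d$ equal cubes, the distance from one of them to
$\partial D$ is at least its own side. By iteration, there is $\gamma>0$ such that
the proportion of a cube of side $R\leq1$ on which $s<uR$ is at most $cu^\gamma$.
So $\partial D$ is a null set, and
\begin{equation}\label{Epor}
R^{-d}\int_{B(x,R)}\log^+\frac{R\land1}{s(y)}\,dy\leq c,\qquad x\in\R^d,\ R>0.
\end{equation}

Let $\wt s$ be the regularized distance to $\partial D$ \cite[Chapter VI]{St}, and
put $\ell=\log(1+1/\wt s)$. Then $\ell$ is smooth off $\partial D$,
$|\ell-\log^+(1/s)|\leq c$, and $|\nabla^i\ell|\leq cs^{-i}$ for $i=1,2$. Fix $x$
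with $0<s(x)\leq2^{-1/\eps}$. Write $s=s(x)$, $\beta=\beta(x)$, and
$\sN f=\int\delta_hf(x)|h|^{-d-\beta}\,dh$. In the next two paragraphs the
constants depend only on $d,\zeta,\beta_1$.

The region $|h|\leq s/2$ contributes at most $cs^{-\beta}$ to $\sN\ell$. If
$i\geq0$, $R=2^is$ and $R/2<|h|\leq R$, then
$$\ell(x+h)-\ell(x)\leq c+\log^+\frac{R\land1}{s(x+h)}
-\min\big(i\log2,\log(1/s)\big).$$
By \eqref{Epor} this annulus contributes at most
$s^{-\beta}2^{-i\beta}[c-c'\min(i,\log_2(1/s))]$. Since $\log_2(1/s)\geq1/\beta$,
summing over $i$ gives
$$\sN\ell\leq s^{-\beta}\Big(\frac{c_1}\beta-\frac{c_2}{\beta^2}\Big)
\leq\frac{c_1^2}{4c_2}\,s^{-\beta}.$$

If $x\notin D$, then $D\cap B(x,2s)$ contains a ball of radius $\zeta s$, so
$\sN1_{D^c}\leq-c_3s^{-\beta}$. If $x\in D$, then
$\sN1_{D^c}\leq c_4s^{-\beta}/\beta$. Let
$$\phi=\ell+K1_{D^c},\qquad K=c_1^2/(4c_2c_3).$$
For $x\notin D$ we get $\sN\phi\leq0$. For $x\in D$ we get
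$\sN\phi\leq s^{-\beta}[(c_1+Kc_4)/\beta-c_2/\beta^2]$. This too is at most 0 when
$\eps_0$ is small, because $\beta\leq3\eps$.

Where $s(x)>2^{-1/\eps}$, $\sN\phi$ is bounded above by \eqref{Epor}. Thus
$\sL_{j_{\beta(x)}}\phi(x)\leq c_5$ for all $x\notin\partial D$, with $c_5$
depending on $\eps$.

Let $L_n$ be the infimum of $\phi$ over $0<s\leq1/n$, so that $L_n\to\infty$. Take
$\chi\in C^\infty_b$ with values in $[0,1]$, equal to 0 where $s\leq1/4n$ and to 1
where $s\geq1/2n$. Put $\phi_n=\chi\phi+(1-\chi)L_n$. Then $\phi_n\in C^2_b$,
$0\leq\phi_n\leq\phi$ off $\partial D$, $\phi_n=\phi$ near the complement of $U_n$,
and $\phi_n\geq L_n$ on $\ol U_n$. So the generator applied to $\phi_n$ is at most
$c_5$ off $U_n$. By optional stopping,
$$\P(T_{U_n}\leq t)\leq\int1\land\frac{\phi(x)+c_5t}{L_n}\,\nu(dx),$$
and this tends to 0.
\qed

\section{Approximation}\label{S3}

We say that $k$ is well posed near $z$ if there is a well posed kernel that equals
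$k$ for $x$ in a neighborhood of $z$. We use the following known facts.

\begin{proposition}\label{Pknown}
(a) Let $w(x)$ be Borel and lie between two positive constants. Time change gives a
one-to-one correspondence, preserving the initial law, between solutions for $k$
and solutions for $wk$.

(b) Suppose any two solutions for $k$ with the same initial law have the same
one-dimensional distributions. Then they coincide. If $k$ is well posed, the
solution started at $x$ is measurable in $x$.

(c) If $k$ is well posed near every point, then $k$ is well posed.

(d) Let $k=n(x,h)|h|^{-d-\beta(x)}$, where $n$ is even in $h$ and lies between two
positive constants, and $\beta$ takes values in a compact subinterval of $(0,2)$.
If $\beta$ and $n$ are H\"older continuous in $x$, uniformly in $x$ and $h$, then
$k$ is well posed.
\end{proposition}

For (a), (b) and (c) see \cite[Sections 6.1, 4.4 and 4.6]{EK}, or
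\cite[Chapter 6]{SV} for the same arguments for diffusions. Part (d) is a special
case of the main theorem of \cite{J}.

We also need the following form of Girsanov's theorem.

\begin{proposition}\label{Pgir}
Let $k,k'$ be strictly positive kernels with $\sup_x\int|k-k'|\,dh<\infty$. There
is a one-to-one correspondence between solutions for $k$ and solutions for $k'$.
Corresponding solutions have the same initial law and are equivalent on every
bounded time interval.
\end{proposition}

\proof Let $\P$ be a solution for $k$. The jump measure of $X$ has compensator
$k(X_s,h)\,dh\,ds$ \cite[Theorem II.2.42]{JS}. Hence
$$M_t=\exp\Big(\int_0^t\!\int(k-k')(X_s,h)\,dh\,ds\Big)
\prod_{s\leq t,\ X_s\neq X_{s-}}\frac{k'}{k}(X_{s-},X_s-X_{s-})$$
is a positive local martingale of finite variation. Its expected variation on
$[0,t]$ is at most $c\int_0^t\E M_s\,ds\leq ct$, so it is a martingale. For
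$f\in C^2_b$ the compensator of $[M,f(X)]$ is
$\int_0^tM_s(\sL_{k'}-\sL_k)f(X_s)\,ds$. By the product formula, the measure with
density $M_t$ up to time $t$ is a solution for $k'$. Exchanging $k$ and $k'$
replaces $M$ by $1/M$, which gives the inverse map.
\qed

The $\lam$-potential of $\P$ is the measure
$\mu(g)=\E\int_0^\infty e^{-\lam t}g(X_t)\,dt$. If $\P$ is a solution for $k$ with
initial law $\nu$, then
\begin{equation}\label{Eres}
\int(\lam f-\sL_kf)\,d\mu=\int f\,d\nu,\qquad f\in C_b^\infty.
\end{equation}
The converse is a case of the superposition principle; see \cite{KS,RXZ}. We give a
proof by the smoothing method of \cite{F}.

\begin{proposition}\label{Psup}
Let $k$ be a kernel, $\lam>0$, and $\nu$ a probability. Every finite positive
measure $\mu$ satisfying \eqref{Eres} is the $\lam$-potential of a solution for $k$
with initial law $\nu$.
\end{proposition}

\proof Let $\mu_\eps=p_\eps*\mu$ and $\nu_\eps=p_\eps*\nu$. For $\tau\in(0,\eps)$
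set
$$k_\eps(x,h)=\frac{1_{(|h|>\tau)}}{\mu_\eps(x)}\int k(y,h)\,p_\eps(x-y)\,\mu(dy).$$
Let $u$ be bounded and Borel, and apply \eqref{Eres} to $f=p_\eps*u$. We obtain
$$\Big|\int(\lam u-\sL_{k_\eps}u)\mu_\eps\,dx-\int u\,\nu_\eps\,dx\Big|
\leq\frac c\eps\norm u_\infty\int_{|h|\leq\tau}|h|^2k^*(h)\,dh.$$
Choose $\tau=\tau(\eps)$ so that the right side is at most $\eps\norm u_\infty$.

The kernel $k_\eps$ has bounded total rate. Let $\P_\eps$ be the law of the
corresponding Markov jump process with initial density $\nu_\eps$, and let
$\mu'_\eps$ be its $\lam$-potential. Taking for $u$ the resolvent of a bounded
function shows that $\mu'_\eps$ is within $\eps/\lam$ of $\mu_\eps$ in total
variation. Since $k_\eps\leq k^*$, the $\P_\eps$ are tight by Aldous' criterion.
Let $\P$ be a limit point as $\eps\to0$. It has initial law $\nu$ and
$\lam$-potential $\mu$.

Fix $f\in C_b^\infty$ and a continuous $g$ with compact support. The quantity
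$\sL_{k_\eps}f(x)$ is an average over $y$ of
$\int_{|h|>\tau}\delta_hf(x)k(y,h)\,dh$, which is Lipschitz in $x$ uniformly in $y$
and $\tau$. It follows that
$$\limsup_{\eps\to0}\int|\sL_{k_\eps}f-g|\,d\mu'_\eps\leq\int|\sL_kf-g|\,d\mu.$$
The right side can be made arbitrarily small by the choice of $g$. So in the
martingale identity under $\P_\eps$, and in the one to be proved under $\P$, the
generator can be replaced by $g$ with an arbitrarily small error in $L^1$. The
resulting expressions are continuous functionals of the path, apart from a
countable set of times, and pass to the limit. Mollification extends the identity
from $C_b^\infty$ to $C^2_b$.
\qed

\begin{proposition}\label{Pexh}
Let $k$ be a kernel and $\nu$ a probability. Let $U_n$ be decreasing open sets and
let $k_n$ be well posed kernels with $k_n=k$ for $x\notin U_n$. Suppose that for
each $t$ there are numbers $\eps_n\to0$ such that $\P(T_{U_n}\leq t)\leq\eps_n$
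whenever $\P$ is a solution with initial law $\nu$ for $k$ or for some $k_m$,
$m\geq n$. Then there is exactly one solution for $k$ with initial law $\nu$.
\end{proposition}

\proof Let $\P_n$ be the solution for $k_n$ with initial law $\nu$, and let $\P$ be
as in the statement. Follow $\P$ up to time $T_{U_n}$, and continue with the
solution for $k_n$ started at $X_{T_{U_n}}$. The result is a solution for $k_n$, so
its law is $\P_n$. Therefore $|\P(C)-\P_n(C)|\leq\eps_n$ for all
$C\in\sigma(X_s:s\leq t)$. This proves uniqueness.

Taking $\P=\P_m$ shows that $\P_n$ converges in total variation on bounded time
intervals to some $\P_\infty$. The process $f(X_t)-\int_0^t\sL_kf(X_s)\,ds$,
stopped at $T_{U_n}$, is a martingale under $\P_m$ for $m\geq n$, and hence under
$\P_\infty$. Since $\P_\infty(T_{U_n}\leq t)\leq\eps_n$, we may let $n\to\infty$.
\qed

Finally we approximate the coefficients. For Sobolev functions, results of this
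kind go back to \cite{M}.

\begin{proposition}\label{Plus}
Suppose (a) and (b) of Assumption \ref{A1} hold on $B$. Let $K\subset B$ be compact,
$0<\theta'<\theta$, $\gamma=(\theta-\theta')/2p$, and $\eps>0$. There are a set
$U=\bigcup_iB(x_i,r_i)$ with $\sum_ir_i^{d-\theta'}<\eps$ and a constant $c$ such
that
$$\omega(x,y)\leq c|x-y|^\gamma,\qquad x,y\in K\setminus U.$$
\end{proposition}

\proof Consider the dyadic cubes $Q$ of side $2^{-n}$ that meet $K$, with $n$ so
large that the tripled cubes $Q^*$ lie in $B$. Call $Q$ bad if the average of
$\omega^p$ over $Q^*\times Q^*$ exceeds $2^{-n\gamma p}$. By (a) these averages sum
to at most $c2^{n(d-\theta)}$, so at most $c2^{n(d-\theta+\gamma p)}$ cubes are
bad. The series $\sum_n2^{n(d-\theta+\gamma p)}2^{-n(d-\theta')}$ converges. Hence
for large $n_0$ there is a set $U$ of the required size that covers the bad cubes
with $n\geq n_0$ and the exceptional set in (b).

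Let $x\in K\setminus U$, let $Q_n$ be the cube of side $2^{-n}$ containing $x$, and
let $e_n$ be the average of $\omega(x,\cdot)$ over $Q_n^*$. For $n\geq n_0$ the
triangle inequality for $\omega$ gives $e_n\leq e_{n+1}+c2^{-n\gamma}$. Also
$e_n\to0$ by (b). So $e_n\leq c2^{-n\gamma}$. If $y\in K\setminus U$ and
$|x-y|<2^{-n}$, the tripled cubes of $x$ and of $y$ both contain $Q_n$. Averaging
$\omega(x,y)\leq\omega(x,w)+\omega(w,y)$ over $w\in Q_n$ gives
$\omega(x,y)\leq c2^{-n\gamma}$. Larger distances cause no difficulty, since
$\omega$ is bounded.
\qed

\section{Lowering the order}\label{S4}

Fix $0<\sigma<\al_0\leq\al_1<2$. Let $\al(x)\in[\al_0,\al_1]$ be Borel. Let
$a(x,h)$ be Borel and even in $h$, with $|a|\leq\eta$ and $a=0$ for $|h|>1$. Set
$$\beta(x)=\al(x)-\sigma,\qquad a'(x,h)=q_{\al(x),a(x,\cdot)}(h),$$
and
\begin{equation}\label{Ekk}
k(x,h)=\frac{\kappa_{\al(x)}+a(x,h)}{|h|^{d+\al(x)}},\qquad
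k'(x,h)=\frac{\kappa_{\beta(x)}+a'(x,h)}{|h|^{d+\beta(x)}}.
\end{equation}
By Proposition \ref{Pq}, $|a'|\leq c\eta$, so $k$ and $k'$ are strictly positive
kernels when $\eta$ is small. If $a=0$, they are $j_{\al(x)}$ and $j_{\beta(x)}$.
The next proposition is the key step. It assumes no regularity in $x$.

\begin{proposition}\label{Pshift}
There is $\eta_0=\eta_0(d,\sigma,\al_0,\al_1)>0$ such that the following holds for
$\eta\leq\eta_0$. If there is exactly one solution for $k'$ with each absolutely
continuous initial law, then $k$ is well posed.
\end{proposition}

\proof Fix $x$ and write $\al,\beta$ for $\al(x),\beta(x)$. By \eqref{Eops},
$\sL_{j_\al}f=-(1-\Delta)^{\al/2}f+\pi_\al*f$. So for $f\in C^\infty_b$,
$$\sL_{j_\al}(G_\sigma*f)=-(1-\Delta)^{\beta/2}f+\pi_\al*G_\sigma*f
=\sL_{m_\beta}f+\sL_{\pi_\al*G_\sigma}f.$$
Also $G_\sigma*f=f+\sL_{G_\sigma}f$. Combining these with \eqref{Eq}, we obtain for
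every $\lam>0$
\begin{equation}\label{Ekey}
(\lam-\sL_k)(G_\sigma*f)=(\lam-\sL_{k_\lam})f,
\end{equation}
where
$$k_\lam(x,h)=m_{\beta(x)}(h)+\pi_{\al(x)}*G_\sigma(h)-\lam G_\sigma(h)
+\frac{a'(x,h)}{|h|^{d+\beta(x)}}.$$

We claim that $k_\lam>0$ if $\lam$ and $\eta$ are small. For $|h|\leq2$ the first
term is at least $c|h|^{-d-\beta}$ by \eqref{Em}, while the last two are bounded in
absolute value by $c(\lam+\eta)|h|^{-d-\beta}$. The formula for $\pi_\al$ gives
$\pi_\al(h)\geq c|h|^{-d-2}$ for $|h|\geq1$. So for $|h|>2$ the second term is at
least $c|h|^{-d-2}$, while the last two are bounded by $c(\lam+\eta)|h|^{-d-2}$, by
\eqref{EG} and Proposition \ref{Pq}(a). This proves the claim for $\lam\leq\lam_0$
and $\eta\leq\eta_0$, say.

The densities $\pi_\al$, $\al_0\leq\al\leq\al_1$, are dominated by one integrable
function, so $k_\lam$ is a kernel. Moreover,
$$k_\lam-k'=\pi_\al*G_\sigma-\pi_\beta-\lam G_\sigma$$
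has $L^1$ norm at most $2+\lam$. By Proposition \ref{Pgir}, there is exactly one
solution for $k_\lam$ with each absolutely continuous initial law.

Now let $\nu$ be any probability and $\lam\leq\lam_0$. Convolution with $G_\sigma$
maps $C_b^\infty$ onto itself. So by \eqref{Ekey}, a measure $\mu$ satisfies
\eqref{Eres} for $k$ and $\nu$ if and only if it satisfies \eqref{Eres} for
$k_\lam$ and $G_\sigma*\nu$. The law $G_\sigma*\nu$ is absolutely continuous. By
Proposition \ref{Psup} applied to $k_\lam$, there is exactly one such finite
positive $\mu$.

Proposition \ref{Psup} applied to $k$ now gives a solution for $k$ with initial law
$\nu$. Any two such solutions have the same $\lam$-potential for every
$\lam\leq\lam_0$. By uniqueness of Laplace transforms and right continuity, they
have the same one-dimensional distributions. We conclude by Proposition
\ref{Pknown}(b).
\qed

\section{Existence and uniqueness}\label{S5}

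\begin{proposition}\label{Ploc}
If Assumption \ref{A0} holds and Assumption \ref{A1} holds at $z$, then the kernel
$A(x,h)|h|^{-d-\al(x)}$ is well posed near $z$.
\end{proposition}

\proof Let $\al_0$ and $\al_1$ be the infimum and supremum of $\al$ over $B$. By
Assumption \ref{A1}(c) we can choose $\sigma\in(0,\al_0)$ and $\theta'$ with
$$\al_1-\sigma<\theta'<\theta.$$
Let $\eta_1$ be given by Proposition \ref{Pcap} for $\beta_0=\al_0-\sigma$,
$\beta_1=\al_1-\sigma$ and the exponent $\theta'$. We may assume that
$\eta_1\leq\kappa_\beta/2$ for $\beta\in[\beta_0,\beta_1]$. Choose $\eta\leq\eta_0$
so small that $|a|\leq\eta$ implies $|a'|\leq\eta_1$.

By Assumption \ref{A0}(c) there is $r_0\leq1$ such that
$\kappa_{\al(x)}|\ol A(x,h)-1|\leq\eta$ for $x\in B$ and $|h|\leq r_0$. Let $\chi$
be smooth, with values in $[0,1]$ and compact support $K\subset B$, and equal to 1
on a ball $B'$ centered at $z$. Set
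$$\wh\al=\chi\al+(1-\chi)\al(z),\qquad
a(x,h)=\chi(x)\kappa_{\al(x)}(\ol A(x,h)-1)1_{(|h|\leq r_0)}.$$
Define $\beta$, $a'$, $k$ and $k'$ as in Section \ref{S4}, with $\wh\al$ in place
of $\al$.

By Proposition \ref{Plus} there are open sets $U_n$, each a union of balls with
$\sum_ir_i^{d-\theta'}\leq2^{-n}$, such that $\wh\al$ and $a$ are H\"older
continuous in $x$ on $\R^d\setminus U_n$, uniformly in $h$. By taking unions of
tails we may suppose the $U_n$ decrease. By Proposition \ref{Pq}(b), $\beta$ and
$a'$ are H\"older continuous on $\R^d\setminus U_n$ as well.

Extend $\beta$ and each $a'(\cdot,h)$ from $\R^d\setminus U_n$ to $\R^d$ by the
formula $x\mapsto\inf_y[g(y)+c|x-y|^\gamma]$, where $y$ runs over a countable dense
subset of $\R^d\setminus U_n$. Truncate the extensions to $[\beta_0,\beta_1]$ and
$[-\eta_1,\eta_1]$ respectively. The resulting kernel $k_n$ equals $k'$ off $U_n$
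and is well posed by Proposition \ref{Pknown}(d). Proposition \ref{Pcap} applies to
$k'$ and to every $k_n$. So by Proposition \ref{Pexh} there is exactly one solution
for $k'$ with each absolutely continuous initial law. By Proposition \ref{Pshift},
$k$ is well posed.

For $x\in B'$ and $|h|\leq r_0$ we have
$k(x,h)=\kappa_{\al(x)}\ol A(x,h)|h|^{-d-\al(x)}$. By Proposition \ref{Pgir}, $k$
remains well posed if we redefine it by this formula for $x\in B'$ and all $h$. By
Proposition \ref{Pknown}(a) we may then multiply it by $A(x,0)/\kappa_{\al(x)}$.
The result equals $A(x,h)|h|^{-d-\al(x)}$ for $x\in B'$.
\qed

\noindent{\bf Proof of Theorem \ref{T1}:} Combine Propositions \ref{Ploc} and
\ref{Pknown}(c).
\qed

\noindent{\bf Proof of Corollary \ref{C1}:} Take $\theta=2\land d$ in case (a),
$\theta=1$ in case (b), and $\theta=s$ in case (c), where we may suppose $s<1$.
Since $\al$ is bounded, the inequality of Assumption \ref{A1}(a) for $\al$ persists
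when $p$ is increased, and for large $p$ it holds for $\ol A$ too. In cases (a) and
(b), Assumption \ref{A1}(b) is the usual description of the Lebesgue points of
Sobolev and BV functions \cite[Sections 4.8 and 5.9]{EG}; in case (c) it is
trivial. Assumption \ref{A1}(c) is automatic when $\theta=2$, and is assumed in
case (b). In the remaining cases $\al$ is continuous.
\qed

\noindent{\bf Proof of Theorem \ref{T2}:} By Proposition \ref{Pknown}(a) it
suffices to consider the kernel $j_{\al(x)}$. Fix the family $\{D_i\}$, and call an
order admissible if it satisfies the hypotheses of the theorem. Suppose $\al$ is
admissible, $\chi$ and $\psi$ are smooth, and $0\leq\chi\leq1$. Then $\chi\al+\psi$
is admissible, provided its values lie in a compact subinterval of $(0,2)$.

Let $N(z)$ be the number of sets $\ol D_i$ that contain $z$, except that $N(z)=0$
if $z$ lies in some $D_i$. We show by induction on $N(z)$ that $j_{\al(x)}$ is well
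posed near $z$ for every admissible $\al$. The theorem then follows from
Proposition \ref{Pknown}(c). The case $N(z)=0$ is Proposition \ref{Ploc}.

Suppose $N(z)\geq1$. Let $\al_*$ be the smallest of the limits of $\al$ at $z$, and
let $D$ be a set of the family from which it is attained. Take $\eps<\al_*/2$ as
small as Proposition \ref{Pint} requires for $D$, with $\beta_1=\sup\al$. By (b)
and (c) there is a ball $B$ centered at $z$ such that
$$\al\geq\al_*-\eps\mbox{ on }B,\qquad\al\leq\al_*+\eps\mbox{ on }B\cap D.$$
We may also assume that $B$ meets only those $\ol D_i$ that contain $z$. Then
$N(y)<N(z)$ for $y\in B\setminus\partial D$.

Let $\chi$ be smooth, with values in $[0,1]$ and compact support in $B$, and equal
to 1 near $z$. Set
$$\wh\al=\chi\al+(1-\chi)\al_*,\qquad\sigma=\al_*-2\eps,\qquad\beta=\wh\al-\sigma.$$
Then $\beta$ satisfies the hypotheses of Proposition \ref{Pint}. With $U_n$ as in
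that proposition, let $\chi_n$ be smooth, with values in $[0,1]$, equal to 1 near
$\partial D$ and to 0 off $U_n$. The order $\beta_n=(1-\chi_n)\beta+\chi_n\eps$ is
admissible and equals $\beta$ off $U_n$.

The function $\beta_n$ is constant near $\partial D$ and smooth off the support of
$\chi$. At points of $B\setminus\partial D$ the induction hypothesis applies to it.
So $j_{\beta_n(x)}$ is well posed near every point, and hence is well posed. By
Propositions \ref{Pint} and \ref{Pexh}, there is exactly one solution for
$j_{\beta(x)}$ with each absolutely continuous initial law. By Proposition
\ref{Pshift} with $a=0$, the kernel $j_{\wh\al(x)}$ is well posed. It equals
$j_{\al(x)}$ near $z$.
\qed

\noindent{\bf Proof of Corollary \ref{C2}:} The points at which the oscillation of
$\al$ is at least $1/2$ form a locally finite set. Let the $D_i$ be the
complementary intervals. In each of them Assumption \ref{A1} holds with
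$p=\theta=1$, because $\al$ has only countably many discontinuities. Now apply
Theorem \ref{T2}.
\qed

\section{Non-existence}\label{S6}

Let $b=\al_1-\al_0$ and fix $\theta_1$ with $\theta<\theta_1<b\land d$. We lower the
order from $\al_1$ to $\al_0$ on finer and finer arrays of small balls. As in the
perforated domains of Cioranescu and Murat \cite{CM}, the balls have small volume
but large capacity.

We choose inductively numbers $r_n$ with $1/r_n$ an integer, and define $\rho_n$ by
$r_n^d=\rho_n^{d-\theta_1}$. Let $V_n$ be the union of the bumps of generations
less than $n$, with $V_1=\emptyset$. Among the closed cubes of the grid
$r_n{\mathbb Z}^d$, take those that do not meet $V_n$. Let $W_n$ be their union and
$Z_n$ the set of their centers. The bumps of generation $n$ are the balls
$B(z,2\rho_n)$, $z\in Z_n$, and their cores are the balls $B(z,\rho_n)$. All these
sets are periodic.

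Before choosing $r_n$, fix $f_n\in C_b^\infty$ with values in $[0,1]$, equal to 0
on $V_n$ and to 1 outside the balls $B(z,3\rho_i)$, $z\in Z_i$, $i<n$. Let
$K_n=1+\norm{\nabla^2f_n}_\infty$. Then take $r_n$ so small that

\medskip
(i) $\rho_n\leq r_n/12$, $\rho_n\leq\rho_{n-1}/2$ if $n>1$, and the balls
$B(z,3\rho_n)$, $z\in Z_n$, cover a proportion at most $3^{-n}$ of the unit cube;

(ii) the complement of $V_n\cup W_n$ covers a proportion at most $1/n$ of the unit
cube;

(iii) $\rho_n^{-1/K_n}\geq K_n$.
\medskip

\noindent Here (ii) is possible because that complement lies within distance
$\sqrt d\,r_n$ of $\partial V_n$. From (iii) we get
$\beta K_n\leq1+\beta\rho_n^{-\beta}$ for every $\beta\geq0$.

Let $\Psi$ be smooth, with values in $[0,1]$, equal to 1 on $B(0,1)$, and positive
exactly on $B(0,2)$. Define
$$u_n(x)=\sum_{z\in Z_n}\Psi\Big(\frac{x-z}{\rho_n}\Big),\qquad
\al=\al_1-b\sum_nu_n,\qquad\beta=\al-\al_0.$$
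The bumps are disjoint. Let $E$ be the complement of their union. Then $\beta=0$ on
the cores, $\beta<b$ on the bumps, and $\beta=b$ on $E$.

\medskip
\noindent{\bf Proof of Theorem \ref{T3}:} Suppose there is a solution with initial
law $\nu$. By Propositions \ref{Pknown}(a) and \ref{Pgir} there is one for the
kernel $m_{\al(x)}$. Let $\mu$ be its 1-potential, which is a probability. Taking
$f=G_{\al_0}*v$ in \eqref{Eres}, we have
\begin{equation}\label{Estar}
\int(1-\Delta)^{\beta(y)/2}v(y)\,\mu(dy)=\int v\,\xi\,dx,\qquad v\in C_b^\infty,
\end{equation}
where $\xi=G_{\al_0}*\nu$ is a strictly positive probability density.

\step1 For $y$ in a bump of generation $n$, set
$w(y)=1+\beta(y)\rho_n^{-\beta(y)}$. We show that $\int_{E^c}w\,d\mu<\infty$.

Let $v$ be smooth and periodic, with values in $[0,1]$, vanishing outside the cores
of the first $n$ generations and equal to 1 on their concentric halves. On the
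cores the integrand on the left of \eqref{Estar} is $v\leq1$. Elsewhere it is
$-\int v(y+h)m_{\beta(y)}(h)\,dh\leq0$. By \eqref{Em} this is at most $-c(w(y)-1)$
on the bumps of the first $n$ generations. The right side of \eqref{Estar} is
nonnegative, so $\int_{V_{n+1}}(w-1)\,d\mu\leq1/c$. Let $n\to\infty$. In
particular,
$$\eps_n=\int_{E^c\setminus V_n}w\,d\mu\to0.$$

\step2 We show that $\mu(E)=0$. Taking $v=G_b*g$ in \eqref{Estar} gives
\begin{equation}\label{Epot}
\int_Eg\,d\mu+\int_{E^c}G_{b-\beta(y)}*g(y)\,\mu(dy)=\int(G_b*g)\,\xi\,dx.
\end{equation}
This is an identity between finite measures, so it holds for all bounded Borel $g$.
It shows that $\mu$ is absolutely continuous on $E$.

Let $g_n$ be $1_{W_n}$ minus $r_n^d/|B(0,\rho_n)|$ times the indicator of the cores
of generation $n$. Then $g_n=1_{W_n}$ on $E$. On each cube of the grid, $g_n$ has
integral 0 and $|g_n|$ has integral at most $2r_n^d$. So $p_t*g_n\to0$ for each
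$t>0$.

Suppose $x$ is in a core, $|y-x|\geq r_n/4$, and $x'$ is in the same cube as $x$.
Then $|y-x'|\leq c|y-x|$, and so $p_t(y-x)\leq c^dp_{c^2t}(y-x')$. Thus the cores
at distance at least $r_n/4$ from $y$ contribute at most a constant to
$|p_t*g_n(y)|$. There is at most one other core, and there is none if $y\in V_n$.
That core contributes at most $cr_n^d(\rho_n\lor\sqrt t)^{-d}$. Hence
\begin{equation}\label{Eheat}
|p_t*g_n|\leq c\mbox{ on }V_n,\qquad
|p_t*g_n|\leq c+c(\rho_n\lor\sqrt t)^{-\theta_1}\mbox{ on }\R^d.
\end{equation}

Let $\beta\in[0,b)$. The function $G_{b-\beta}*g_n$ is the average of $p_t*g_n$
when $t$ has the gamma distribution with parameter $(b-\beta)/2$. For
$0\leq u\leq\theta_1$ with $u<b-\beta$, the average of
$(\rho_n\lor\sqrt t)^{-\theta_1}$ is at most
$$\rho_n^{u-\theta_1}\,\frac{\Gamma((b-\beta-u)/2)}{\Gamma((b-\beta)/2)}.$$
Take $u=\theta_1$ if $\beta\leq(b-\theta_1)/2$, and $u=(\theta_1-\beta)^+$
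otherwise. We obtain
\begin{equation}\label{Egn}
|G_{b-\beta}*g_n|\leq c(1+\beta\rho_n^{-\beta}).
\end{equation}

Now put $g=g_n$ in \eqref{Epot}. Since $\theta_1<b$, \eqref{Eheat} and dominated
convergence show that the right side tends to 0. The same is true of the part of
the second integral over $V_n$, by the first bound in \eqref{Eheat}. The part over
$E^c\setminus V_n$ is at most $c\eps_n$ in absolute value, by \eqref{Egn}.
Therefore $\mu(E\cap W_n)\to0$. By (ii) and absolute continuity,
$\mu(E\setminus W_n)\to0$. So $\mu(E)=0$.

\step3 Take $v=f_n$ in \eqref{Estar}. On $V_n$ the integrand on the left is at most
0, since $f_n$ vanishes there and $f_n\geq0$. On $E^c\setminus V_n$ it is at most
$1+c\beta K_n\leq cw$, by \eqref{Em} and (iii). The set $E$ does not contribute, by
Step 2. Hence $\int f_n\,\xi\,dx\leq c\eps_n\to0$. But by (i) all the $f_n$ equal 1
on a fixed set of positive Lebesgue measure, and $\xi>0$. This contradiction shows
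that there is no solution.

\step4 It remains to check the regularity of $\al$. Let $p=\theta\lor1$. On any
ball $B$,
$$\int_B|u_n(x+y)-u_n(x)|^p\,dx\leq c\rho_n^{\theta_1}\big(1\land|y|/\rho_n\big)^p
\leq c\rho_n^{\theta_1-\theta}|y|^\theta.$$
Summing the $L^p$ norms over $n$ gives Assumption \ref{A1}(a). If $\theta\geq1$,
then $\int_B|\nabla u_n|^\theta\leq c\rho_n^{\theta_1-\theta}$, so
$\al\in W^{1,\theta}_{loc}$.

Define $\tau\in(0,1)$ by $(1-\tau)(d-\theta)=d-\theta_1$. Let $F$ be the set of
points within distance $\rho_n^{1-\tau}$ of $Z_n$ for infinitely many $n$. Since
$Z_n$ has at most $\rho_n^{\theta_1-d}$ points in the unit cube, $F$ has Hausdorff
dimension at most $d-\theta$. Suppose $x\notin F$ and $n$ is large. A ball $B(x,r)$
meets the bumps of generation $n$ only if $r\geq\rho_n^{1-\tau}/2$. They then cover
a proportion at most
$$c\rho_n^d(r^{-d}+r_n^{-d})\leq c(\rho_n^{\tau d}+\rho_n^{\theta_1})$$
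of it. These bounds are summable in $n$, and each $u_n$ is continuous. So $x$ is a
Lebesgue point of $\al$, which gives Assumption \ref{A1}(b).
\qed

\begin{remark}
{\rm Steps 1--3 use only that $\beta=0$ on the cores, $0\leq\beta<b$ on the bumps,
and $\beta=b$ on $E$. So for any $0<\al_0<\al_1<2$ there is an open set such that
no solution exists when $\al=\al_0$ on that set and $\al=\al_1$ off it.}
\end{remark}

\begin{remark}\label{Rlsc}
{\rm In contrast, if $\al$ is lower semicontinuous and takes finitely many values,
then there is a solution for $j_{\al(x)}$ with every initial law $\nu$. By
Proposition \ref{Pgir} we may work with $m_{\al(x)}$, and we argue by induction on
the number of values. Let $\al_0<\al'$ be the two smallest, and let
$F=\{\al=\al_0\}$, a closed set. Take a solution of order $(\al\lor\al')-\al_0$
with initial density $G_{\al_0}*\nu$, and stop it when it enters $F$. Since
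$m_0=0$, the 1-potential of the stopped process satisfies \eqref{Estar} with
$\beta=\al-\al_0$. Proposition \ref{Psup} then gives a solution for $m_{\al(x)}$
with initial law $\nu$.}
\end{remark}

\begin{remark}\label{Rnull}
{\rm Let $F$ be a closed null set that is not polar for the symmetric stable
process of index $\al_1-\al_0$. A hyperplane will do if $\al_1-\al_0>1$. Let
$\al=\al_0$ on $F$ and $\al=\al_1$ elsewhere. The stable process of index $\al_1$
is a solution for $j_{\al(x)}$, and it spends no time in $F$. The solution
constructed in Remark \ref{Rlsc} spends positive time in $F$ with positive
probability. So uniqueness fails from every starting point. This shows that neither
Assumption \ref{A1}(b) nor hypothesis (c) of Theorem \ref{T2} can be omitted.}
\end{remark}

\end{document}
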